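\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbf{X}}

\begin{document}
\title[Groups of divisibility of VFDs]{Valuation factorization domains and their groups of divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13A05, 13A15, 13A18, 13G05, 06F20}
\keywords{valuation element, VFD, Schreier domain, Riesz group, group of divisibility}

\begin{abstract}
Chang and Reinhart showed that a $t$-treed domain $D$ is a valuation factorization domain (VFD) exactly when it is a weakly Matlis GCD-domain, and exactly when $D[X]$ is a VFD. We describe VFDs without the $t$-treed hypothesis. We prove that (i) the VFDs are precisely the semirigid pre-Schreier domains, (ii) $D[X]$ is a VFD if and only if $D$ is a VFD whose nonprincipal $t$-finite prime $t$-ideals form a chain and (iii) a countable directed group is the group of divisibility of a VFD if and only if it is a semirigid Riesz group that branches infinitely wherever it branches above zero. Both questions of Chang and Reinhart have negative answers. In particular, there is a VFD $D$ of $t$-dimension three, the least possible, for which $D[X]$ is not a VFD. We also extend (iii) to algebras over large fields, and we show that the unrestricted realization problem depends on the continuum hypothesis.
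\end{abstract}

\maketitle

\section*{0. Introduction}

Throughout, $D$ denotes an integral domain and $K$ its quotient field. Chang and Reinhart \cite{cr20} call a nonzero nonunit $a\in D$ a {\em valuation element} when $aV\cap D=aD$ holds for at least one valuation overring $V$. They call $D$ a {\em valuation factorization domain} (VFD) when these elements and the units generate the monoid $D\setminus\{0\}$. Every VFD is a Schreier domain \cite[Proposition 2.1]{cr20}. Their main theorem concerns {\em $t$-treed} domains, in which the prime $t$-ideals below any given one form a chain. For such a domain, the conditions ``$D$ is a VFD'', ``$D[X]$ is a VFD'' and ``$D$ is a weakly Matlis GCD-domain'' are equivalent \cite[Theorem 3.4]{cr20}. They asked whether the first condition implies the other two in general \cite[Questions 3.8 and 4.13]{cr20}.

The same authors later proved that valuation elements are homogeneous, so that every VFD is weakly Matlis \cite[Corollary 2.6]{cr24}. Zafrullah \cite{z22} approached the subject through rigid elements. A nonzero nonunit is {\em rigid} if any two of its divisors are comparable under divisibility, and it is {\em packed} if all its powers are rigid and it generates an ideal with prime radical. A domain is {\em semirigid} if its nonzero nonunits are finite products of rigid elements. Zafrullah noted that valuation elements are packed, and he studied domains with factorizations into packed elements as a class parallel to VFDs. He also showed that $\Z_{(p)}+(Y,Z)\Q[\![Y,Z]\!]$ is a semirigid Schreier domain that is not a GCD-domain \cite[Section 2]{z22}.

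We show that these classes coincide, so that being a VFD is a property of the group of divisibility. This leads to the problem of deciding which groups occur. Every lattice-ordered abelian group is a group of divisibility by the Jaffard--Ohm theorem \cite[Theorem 18.6]{g72}. Beyond the lattice-ordered case there are obstructions, such as those found by Ohm \cite{o69} and Martinez \cite{m73}. We prove that for the countable groups in question there is just one obstruction, of the kind considered in \cite{m73}.

\subsection{Definitions related to ordered groups}
For a subset $A$ of a poset, $\dn A$ is the set of elements lying below some member of $A$, and $L(A)$ is the set of common lower bounds of $A$. All groups are abelian. Let $G$ be a partially ordered group, set $G^+=\{g\in G\mid g\geq 0\}$ and write $[0,a]=\{g\in G\mid 0\leq g\leq a\}$. The group $G$ is {\em directed} if $G=G^+-G^+$, and an {\em $o$-ideal} is a directed convex subgroup. An element $a>0$ is {\em rigid} if $[0,a]$ is a chain, and $G$ is {\em semirigid} if rigid elements generate the monoid $G^+$.

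A {\em Riesz group} is a directed group with the decomposition property: $[0,y+z]=[0,y]+[0,z]$ for all $y,z\geq 0$. This is equivalent to the interpolation property: if $A$ and $B$ are finite nonempty sets with $A\subseteq L(B)$, then some element of $L(B)$ is an upper bound of $A$ \cite[Chapter 2]{g86}. We use three standard consequences.
\begin{enumerate}
\item[(R1)] For finite nonempty $F,F'\subseteq G$, the set $L(F)$ is directed upwards and $L(F+F')=L(F)+L(F')$. (Given $g\in L(F+F')$, interpolate between $g-F'$ and $F$.)
\item[(R2)] Let $0\leq x\leq\sum_j a_{ij}$ for $1\leq i\leq m$, where all $a_{ij}\geq0$. Then $x$ is a sum of elements of sets $[0,a_{1j_1}]\cap\dots\cap[0,a_{mj_m}]$.
\item[(R3)] A sum of $o$-ideals $H_i$ is an $o$-ideal with positive cone $\sum_i H_i^+$.
\end{enumerate}

A {\em semivaluation} of a field $K$ is a homomorphism $w:K^\times\to G$ such that $\{x\mid w(x)\geq g\}\cup\{0\}$ is an additive subgroup of $K$ for each $g\in G$. The {\em group of divisibility} $G(D)=K^\times/D^\times$ is written additively and ordered by divisibility, and the canonical map $K^\times\to G(D)$ is a semivaluation. Conversely, if $w$ is a semivaluation onto a directed group $G$, then $\{x\mid w(x)\geq 0\}\cup\{0\}$ is a domain with quotient field $K$ and group of divisibility $G$ (see \cite{o69}). The domain $D$ is {\em pre-Schreier} if $G(D)$ is a Riesz group, and {\em Schreier} if it is also integrally closed.

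Our terminology for the $v$- and $t$-operations is that of \cite{cr20}. In particular, a $t$-ideal is {\em $t$-finite} if it is the $t$-closure of a finitely generated ideal, and $t$-$\dim(D)$ is the supremum of the numbers of members of finite chains of nonzero prime $t$-ideals. We write $\mathcal{N}(D)$ for the set of nonprincipal $t$-finite prime $t$-ideals of $D$.

\subsection{Results}
Section 1 describes the common lower bounds of a finite subset of a semirigid Riesz group in terms of {\em forks}, which are totally ordered convex subgroups above which the group branches. In Section 2, we prove that (i) $D$ is a VFD if and only if it is semirigid and pre-Schreier and (ii) the forks of $G(D)$ then correspond to the members of $\mathcal{N}(D)$. In Section 3, we prove that a polynomial ring over $D$, in any nonempty set of indeterminates, is a VFD if and only if $D$ is a VFD and $\mathcal{N}(D)$ is a chain.

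Section 4 contains the realization theorem. Let $k$ be a field and let $\kappa=\max\{|k|,\aleph_0\}$. A directed group of cardinality at most $\kappa$ is the group of divisibility of a VFD containing $k$ if and only if it is a semirigid Riesz group in which every fork has $\kappa$ branches. This classifies the countable groups of divisibility of VFDs. It also determines the posets $\mathcal{N}(D)$ in all cardinalities.

Section 5 treats the two questions of \cite{cr20}. For Question 4.13, Zafrullah's ring is already a counterexample by (i), and we claim no originality for that ring. For Question 3.8, we use the realization theorem. We do not classify groups of divisibility of VFDs of unrestricted size. Instead, we exhibit a semirigid Riesz group of cardinality $\aleph_2$ that is a group of divisibility if and only if the continuum hypothesis fails.

\section{Semirigid Riesz groups}

Let $G$ be a Riesz group. We call a totally ordered convex subgroup of $G$ a {\em stem}. Positive elements of a stem are rigid, and the convex subgroups of a stem form a chain. We write $a>H$ if $a>h$ for all $h\in H$. If $H\subsetneq H'$ are stems, then each positive $a\in H'\setminus H$ satisfies $a>H$. For $a\geq0$, the $o$-ideal generated by $a$ is
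\[
\gen a=\{g\in G\mid -na\leq g\leq na\text{ for some }n\in\mathbb{N}\}.
\]

\begin{lemma}\label{lem:stem}
Let $a$ and $b$ be rigid elements of a Riesz group.
\begin{enumerate}
\item $\gen a$ is a stem.
\item If $a$ and $b$ are incomparable and $H=\gen a\cap\gen b$, then $a>H$, $b>H$ and $L(\{a,b\})=\dn H$.
\item If $a$ lies in a sum of stems, then it lies in one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that any two sums $x_1+\dots+x_n$ and $y_1+\dots+y_m$ of elements of $[0,a]$ are comparable. This is clear if one sum is empty. Otherwise, say $x_1\leq y_1$. Delete $x_1$, replace $y_1$ by $y_1-x_1$ and use induction on $n+m$. By the decomposition property, each $[0,na]$ is therefore a chain. Any two elements of $\gen a$ have a common translate into such an interval.

(2) By (1), $a\notin\gen b$ and $b\notin\gen a$. Hence, $a>H$ and $b>H$. By (R1), each common lower bound of $a$ and $b$ lies below a nonnegative one, and the latter belongs to $H$.

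(3) By (R3), $a=h_1+\dots+h_n$ with each $h_i\geq 0$ in one of the stems. The $h_i$ lie in the chain $[0,a]$. If $h_j$ is the largest, then $a\leq nh_j$.
\end{proof}

Let $H$ be a stem. A rigid element $a$ satisfies $a>H$ if and only if $H\subsetneq\gen a$. For two such elements, set $a\sim b$ if $\gen a\cap\gen b\neq H$. This relation is transitive, because $\gen a\cap\gen b$ and $\gen b\cap\gen c$ are comparable. Its equivalence classes are the {\em branches at $H$}. A {\em fork} is a nonzero stem with at least two branches. By Lemma~\ref{lem:stem}, the forks are exactly the nonzero groups $\gen a\cap\gen b$ with $a$ and $b$ rigid and incomparable.

The next result replaces the existence of greatest common divisors.

\begin{proposition}\label{prop:normal}
Let $F$ be a finite nonempty subset of a semirigid Riesz group $G$.
\begin{enumerate}
\item There are $c\in G$ and pairwise incomparable forks $H_1,\dots,H_n$, where $n\geq0$, such that $L(F)=c+\dn(H_1+\dots+H_n)$.
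\item The set $\{H_1,\dots,H_n\}$ is determined by $L(F)$.
\item Given $g\in L(F)$, one can choose $c\geq g$. If $F$ is contained in an $o$-ideal $G_0$, then all $H_i\subseteq G_0$ and one can choose $c\in G_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) After a translation, $F=\{f_1,\dots,f_m\}\subseteq G^+$. Write $f_i=\sum_j a_{ij}$ with all $a_{ij}$ rigid. We use induction on the total number of summands. If some $f_i=0$, then $L(F)=\dn 0$. Otherwise, call a tuple $(a_{1j_1},\dots,a_{mj_m})$ a {\em selection}.

\medskip
{\noindent}{\textsc{Case 1}}: Some selection has a least member $a$. Subtract $a$ from each selected summand. Each of them becomes rigid or zero, and at least one becomes zero. Thus, the induction hypothesis applies to $F-a$.

\medskip
{\noindent}{\textsc{Case 2}}: No selection has a least member. For a selection $A=(a_1,\dots,a_m)$, set $H_A=\bigcap_i\gen{a_i}$. If $a_i\in H_A$, then $a_i$ is comparable with every member of $A$, and the least member of $A$ in the chain $[0,a_i]$ is a least member of $A$. This is excluded, so $a_i>H_A$ for all $i$. The groups $\gen{a_1}\cap\gen{a_i}$ form a chain, and hence $H_A$ equals one of them. It follows that $H_A$ is zero or a fork.

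Set $S=\sum_A H_A$. By (R2), $L(F)\cap G^+\subseteq S$, and so $L(F)\subseteq\dn S$ by (R1). For the converse, fix $i$. For each $j$, the groups $H_A$ for which $A$ selects $a_{ij}$ from $f_i$ form a chain in $\gen{a_{ij}}$. Its largest member $S_j$ satisfies $a_{ij}>S_j$. Since $S=\sum_j S_j$, the element $f_i$ is an upper bound of $S$. Therefore, $L(F)=\dn S$, and we keep only the maximal nonzero groups $H_A$.

\medskip
(2) The group $S=H_1+\dots+H_n$ is convex by (R3), and hence $S=\{g\in G\mid g+L(F)=L(F)\}$. By Lemma~\ref{lem:stem}(3), a fork $H\subseteq S$ is the union of the finite chain of groups $H\cap H_i$, so it lies in some $H_i$. Thus, the $H_i$ are the maximal forks contained in $S$.

(3) We may replace $c$ by any element of $c+S$, which gives the first assertion. For the second, choose $g\in L(F)\cap G_0$ and $c\geq g$. Every element of $c+S^+$ lies between $g$ and an element of $F$. Hence, $c\in G_0$ and $S\subseteq G_0$.
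\end{proof}

The following criterion is an abstract form of the argument in \cite[Proposition 2.1]{cr20}.

\begin{lemma}\label{lem:riesz}
Let $G$ be a directed group and let $R$ be a set of rigid elements with the following properties.
\begin{enumerate}
\item[(a)] $R$ generates the monoid $G^+$.
\item[(b)] If $0<s\leq r$ and $r\in R$, then $s\in R$.
\item[(c)] If $r,r_1,\dots,r_n\in R$ and $r\leq r_1+\dots+r_n$, then $r$ is comparable with some $r_j$.
\end{enumerate}
Then $G$ is a semirigid Riesz group.
\end{lemma}

\begin{proof}
Let $x,y,z\geq0$ and $x\leq y+z$. First suppose that $x\in R$. Write $y$ and $z$ as sums of elements of $R$, and use induction on the total number of summands. By (c), $x$ is comparable with a summand $r$ of, say, $y$. If $x\leq r$, we are done. Otherwise, $x-r\in R$ and $x-r\leq(y-r)+z$, so the induction hypothesis applies.

For general $x>0$, write $x=r+x'$, where $r\in R$ and $x'$ is a shorter sum of elements of $R$. Then $r=y_1+z_1$ with $y_1\in[0,y]$ and $z_1\in[0,z]$. Since $x'\leq(y-y_1)+(z-z_1)$, a second induction finishes the proof.
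\end{proof}

A {\em forest} is a poset $\Lambda$ in which $\dn\lambda$ is a chain for every $\lambda\in\Lambda$. Let $G_\Lambda$ be the free abelian group $\Z^{(\Lambda)}$ with basis $(e_\lambda)$ and with the usual lexicographic order: $x\geq0$ if the coefficient of $x$ is positive at each maximal element of its support.

\begin{example}\label{ex:lex}
{\em For every forest $\Lambda$, $G_\Lambda$ is a semirigid Riesz group. Each rigid element generates the same $o$-ideal as some $e_\lambda$, and $\gen{e_\lambda}=\Z^{(\dn\lambda)}$. Hence, the forks are the nonzero groups $\Z^{(\dn\lambda\cap\dn\mu)}$ with $\lambda$ and $\mu$ incomparable.}
\end{example}

\begin{proof}
If $x,y\geq0$, then ${\rm supp}(x+y)$ and ${\rm supp}(x)\cup{\rm supp}(y)$ have the same maximal elements, and $x+y\geq0$. In particular, $0\leq y\leq x$ implies ${\rm supp}(y)\subseteq\dn{\rm supp}(x)$.

Let $R$ be the set of all $x>0$ whose support has a largest element $\lambda(x)$. For $x\in R$, we obtain $\gen x=\Z^{(\dn\lambda(x))}$, which is totally ordered. Thus, the elements of $R$ are rigid and (b) holds. To get (a), partition the support of a positive element by assigning each of its points to a maximal point above it. This also shows that every rigid element is in $R$, since two distinct maximal points give incomparable summands. In the situation of (c), $\lambda(r)\leq\lambda(r_j)$ for some $j$, and so $r\in\gen{r_j}$. Now apply Lemma~\ref{lem:riesz}.
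\end{proof}

\section{VFDs and semirigid pre-Schreier domains}

From now on, $w$ denotes the canonical map $K^\times\to G(D)$ whenever a domain $D$ is given. For nonzero $a\in D$, we abbreviate $\gen{w(a)}$ to $\gen a$. The substance of the next theorem is the implication (3) $\Rightarrow$ (1).

\begin{theorem}\label{thm:char}
For an integral domain $D$, the following conditions are equivalent.
\begin{enumerate}
\item $D$ is a VFD.
\item The nonzero nonunits of $D$ are finite products of packed elements.
\item $D$ is semirigid and pre-Schreier, i.e., $G(D)$ is a semirigid Riesz group.
\end{enumerate}
When they hold, the rigid, the packed and the valuation elements of $D$ coincide.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) As observed in \cite{z22}, valuation elements are packed by \cite[Propositions 1.1(1) and 1.7(1), Corollary 1.2(2)]{cr20}.

(2) $\Rightarrow$ (3) We apply Lemma~\ref{lem:riesz} to the values of the packed elements. Property (a) is the hypothesis. Let $s$ be a nonunit divisor of a packed element $r$. The powers of $s$ are rigid, since they divide powers of $r$. Write $s$ as a product of packed elements. They divide $r$, so one of them, say $s_1$, is divisible by all the others. Then $\sqrt{sD}=\sqrt{s_1D}$ is prime, which proves (b). If $r$ divides a product $r_1\cdots r_n$ of packed elements, then some $r_j$ lies in $\sqrt{rD}$. Both $r$ and $r_j$ then divide a power of $r_j$, which proves (c).

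(3) $\Rightarrow$ (1) Let $a\in D$ be rigid. We show that $a$ is a valuation element, which also proves the last assertion.

Let $s$ be a nonunit divisor of $a$. If $s$ divides $x^ny^n$ with $x,y\in D$ nonzero, then $s=s_1s_2$, where $s_1$ divides $x^n$ and $s_2$ divides $y^n$. The factors $s_1$ and $s_2$ are comparable, so $s$ divides $x^{2n}$ or $y^{2n}$. Hence, $\sqrt{sD}$ is prime. As $s$ varies, these prime ideals form a chain. Set
\[
\Sigma=\{s/t\mid s\text{ is a nonunit divisor of }a\text{ and }t\in D\setminus\sqrt{sD}\}.
\]
We claim that all elements of $\Sigma$ lie in the maximal ideal of a single valuation overring $V$ of $D$ (cf. \cite{ko98}). A finite subset of $\Sigma$ involves a finite chain of primes $\sqrt{sD}$. By \cite[Corollary 19.7]{g72}, some valuation overring $W$ has primes lying over all members of this chain. For each of the finitely many fractions $s/t$, one of these primes contains $s$ but not $t$, so $s/t$ is a nonunit of $W$. Therefore, $\Sigma$ generates a proper ideal of $D[\Sigma]$. This ideal remains proper in some valuation overring $V$ of $D[\Sigma]$, which proves the claim.

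Now let $b\in D\setminus aD$. By Proposition~\ref{prop:normal}, there are a nonzero $d\in D$ and an $o$-ideal $S$ such that $L(\{w(a),w(b)\})=w(d)+\dn S$. Write $a=ds$ and $b=dt$ with $s,t\in D$. Then $s$ is a nonunit and $L(\{w(s),w(t)\})=\dn S$. Suppose that $s$ divides a power of $t$. Then $s$ is a product of common divisors of $s$ and $t$, and so $w(s)\in S$. This gives $2w(s)\in S$ and hence $2w(s)\leq w(s)$, a contradiction. Thus, $a/b=s/t\in\Sigma$, and consequently $b\notin aV$. We conclude that $aV\cap D=aD$.
\end{proof}

\begin{corollary}\label{cor:ic}
Every semirigid pre-Schreier domain is integrally closed.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:char} with \cite[Corollary 1.5]{cr20}.
\end{proof}

We next describe the $t$-finite $t$-ideals of a VFD. For a finite nonempty $F\subseteq K^\times$, the ideal $(F)_v$ is the intersection of the principal fractional ideals containing $F$. Hence, $(F)_v$ and $L(w(F))$ determine each other. For a fork $H$ of $G(D)$, set
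\[
N_H=\{x\in D\setminus\{0\}\mid w(x)>H\}\cup\{0\}.
\]

\begin{theorem}\label{thm:ideals}
Let $D$ be a VFD.
\begin{enumerate}
\item The map $H\mapsto N_H$ is an order anti-isomorphism from the set of forks of $G(D)$ onto $\mathcal{N}(D)$.
\item Every $t$-finite $t$-ideal has the form $c(N_1\cdots N_n)_t$, where $c\in D$, $n\geq0$ and $N_1,\dots,N_n\in\mathcal{N}(D)$ are pairwise incomparable. The set $\{N_1,\dots,N_n\}$ is unique.
\item $D$ is a GCD-domain if and only if $G(D)$ has no fork.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be a fork and choose $a,b\in D$ with values in different branches at $H$. Then $L(\{w(a),w(b)\})=\dn H$, and this set has no largest element. Hence, $N_H=(a,b)_v$ is a nonprincipal $t$-finite $t$-ideal. For a second fork $H'$, we have $N_H\subseteq N_{H'}$ if and only if $H'\subseteq\dn H$, that is, if and only if $H'\subseteq H$.

Let $x,y\in D\setminus N_H$. Some $h\in H^+$ lies below neither $w(x)$ nor $w(y)$. If $xy\in N_H$, then $2h=h_1+h_2$ with $h_1,h_2\in H^+$, $h_1\leq w(x)$ and $h_2\leq w(y)$. One of $h_1,h_2$ is at least $h$, a contradiction. Thus, $N_H\in\mathcal{N}(D)$.

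Let $F\subseteq D\setminus\{0\}$ be finite and nonempty. By (R1), the equality $L(w(F))=w(c)+\dn(H_1+\dots+H_n)$ is equivalent to $(F)_t=c(N_{H_1}\cdots N_{H_n})_t$. Therefore, (2) follows from Proposition~\ref{prop:normal} once the map in (1) is known to be onto.

Let $P\in\mathcal{N}(D)$. We have $P=cJ$, where $c\in D$, $J=(N_{H_1}\cdots N_{H_n})_t$ and $n\geq1$. Since $J\neq D$, we have $c\notin P$. Hence, $N_{H_i}\subseteq P\subseteq J\subseteq N_{H_i}$ for some $i$. This proves (1) and (2). Finally, (3) holds because $D$ is a GCD-domain exactly when all its $t$-finite $t$-ideals are principal.
\end{proof}

\section{Polynomial rings over VFDs}

We begin with a version of Gau\ss' Lemma that will also be needed in Section 4. Let $G$ be a semirigid Riesz group, let $w:K^\times\to G$ be a semivaluation and let $\X$ be a set of indeterminates. Give each $X\in\X$ a weight $\gamma_X\in G$. The {\em value} of a term $aX_1^{n_1}\cdots X_r^{n_r}$ with $a\in K^\times$ is $w(a)+\sum_i n_i\gamma_{X_i}$. For a nonzero $f\in K[\X]$, let $L(f)$ be the set of common lower bounds of the values of its terms.

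\begin{lemma}\label{lem:gauss}
Let $f,g\in K[\X]$ be nonzero. Then $L(fg)=L(f)+L(g)$. If $f+g\neq0$, then $L(f)\cap L(g)\subseteq L(f+g)$.
\end{lemma}

\begin{proof}
For $\delta\in G$, let $R_\delta$ be the set of polynomials all of whose terms have value at least $\delta$. These sets are additive groups, and $R_\delta R_\varepsilon\subseteq R_{\delta+\varepsilon}$. This gives the second assertion and the inclusion $L(f)+L(g)\subseteq L(fg)$.

Let $A_f$ be the additive group generated by the terms of $f$. We use the Dedekind--Mertens lemma for the additive groups generated by coefficients \cite[Theorem 28.1]{g72}. Substitute $X_iY_i$ for each $X_i$, and regard the results as polynomials in the new indeterminates $Y_i$ over $K[\X]$. The lemma then gives
\[
A_f^{m+1}A_g=A_f^mA_{fg}\quad\text{for some }m\in\mathbb{N}.
\]
Write $L(f)=c+\dn S$ as in Proposition~\ref{prop:normal}, and let $\delta\in L(fg)$. The right-hand side above is contained in $R_{mc+\delta}$. Hence, every product of $m+1$ terms of $f$ and one term of $g$ has value at least $mc+\delta$. By (R1), $mc+\delta$ lies in the sum of $L(g)$ and $m+1$ copies of $L(f)$. This sum is $mc+L(f)+L(g)$, because $\dn S+\dn S=\dn S$. Thus, $\delta\in L(f)+L(g)$.
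\end{proof}

\begin{theorem}\label{thm:poly}
Let $D$ be an integral domain, let $\X$ be a nonempty set of indeterminates and let $X\in\X$. The following conditions are equivalent.
\begin{enumerate}
\item $D[\X]$ is a VFD.
\item $D[X]$ is a VFD.
\item $D$ is a VFD and $\mathcal{N}(D)$ is a chain.
\end{enumerate}
\end{theorem}

\begin{proof}
Give all indeterminates weight zero, so that $L(f)=\{w(c)\mid f\in cD[\X]\}$. The subrings $D$ and $D[X]$ of $D[\X]$ contain all divisors of their nonzero elements. Hence, condition (3) of Theorem~\ref{thm:char} passes from $D[\X]$ to $D[X]$, and from $D[X]$ to $D$. In particular, (1) implies (2).

(2) $\Rightarrow$ (3) We have just seen that $D$ is a VFD. Suppose that $H_1$ and $H_2$ are incomparable forks of $G(D)$. For $i=1,2$, choose $a_i,b_i\in D$ with values in different branches at $H_i$, and set
\[
f=a_1a_2X+b_1b_2.
\]
We have $\gen{a_i}\cap\gen{b_i}=H_i$. If $i\neq j$, then $\gen{a_i}\cap\gen{b_j}$ is comparable with $H_i$. It cannot contain $H_i$, for then $H_1$ and $H_2$ would both lie in the stem $\gen{b_j}$. Thus, it is contained in $H_i$. By (R1) and (R2), $L(f)\subseteq\dn(H_1+H_2)$, and the reverse inclusion is clear.

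Since $D[X]$ is semirigid, $f=cg$, where $c\in D$ and $g$ is a rigid polynomial of degree one. Then $w(c)\in H_1+H_2$, and hence $L(g)=L(f)$. Consequently, $g$ has divisors in $D$ with values in $H_1\setminus H_2$ and in $H_2\setminus H_1$. Such divisors are incomparable, a contradiction. So the forks form a chain, and Theorem~\ref{thm:ideals}(1) applies.

(3) $\Rightarrow$ (1) The domain $D$ is Schreier, and polynomial rings over Schreier domains are Schreier \cite[Theorem 2.7]{c68}. By Theorem~\ref{thm:char}, it remains to show that $D[\X]$ is semirigid.

Let $f\in D[\X]$ be nonzero. Write $f=cp_1\cdots p_n$, where $c\in K^\times$ and each $p_i$ is irreducible in $K[\X]$. The forks form a chain, so by Proposition~\ref{prop:normal} we can rescale the $p_i$ to get $L(p_i)=\dn H_i$, with $H_i$ zero or a fork. In particular, $p_i\in D[\X]$. By Lemma~\ref{lem:gauss},
\[
0\in L(f)=w(c)+\dn(H_1+\dots+H_n).
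\]
Hence, there are $x_i\in K^\times$ with $w(x_i)\in H_i$ and $cx_1\cdots x_n\in D$. Replacing $p_i$ by $p_i/x_i$ does not change $L(p_i)$, so we may assume that $c\in D$.

Now $c$ is a unit or a product of rigid elements of $D$, and these remain rigid in $D[\X]$. The divisors of $p_i$ in $D[\X]$ are the elements $x$ and $p_i/x$ with $x\in D$ and $w(x)\in H_i^+$. Two divisors of the same kind are comparable. Moreover, $x$ divides $p_i/y$ whenever $w(x),w(y)\in H_i^+$, since $w(xy)\in H_i$. Therefore, $p_i$ is rigid.
\end{proof}

\section{Groups of divisibility of VFDs}

The additive structure of a VFD forces each fork to have many branches. For a related obstruction in pseudo lattice-groups, see \cite{m73}.

\begin{proposition}\label{prop:many}
Let $D$ be a VFD and let $H$ be a fork of $G(D)$. Then there are at least $|D/N_H|$ branches at $H$, and $|D/N_H|\geq|H|\geq\aleph_0$.
\end{proposition}

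\begin{proof}
Choose $a,b\in D$ with values in different branches at $H$. For $r\in D$, the element $a+rb$ is nonzero and lies in the prime ideal $N_H$. Hence, it has a rigid factor $x_r\in N_H$.

Suppose that $w(x_r)$ and $w(x_s)$ lie in the same branch. Choose $d\in D$ with $w(d)\in(\gen{x_r}\cap\gen{x_s})\setminus H$. Then $d$ is rigid, $P=\sqrt{dD}$ is a prime ideal contained in $N_H$, and $x_r,x_s\in P$. It follows that $P$ contains $(r-s)b$ and $(r-s)a=r(a+sb)-s(a+rb)$. If $r-s\notin N_H$, then $a,b\in P$, and so $w(d)\in\gen a\cap\gen b=H$, a contradiction. Thus, distinct classes modulo $N_H$ give distinct branches.

If $x,y\in D$ have values in $H$ and $w(x)<w(y)$, then $y$ divides every element of $N_H$ but does not divide $x$. Hence, $x-y\notin N_H$, which gives $|D/N_H|\geq|H^+|=|H|$.
\end{proof}

For the converse, we adjoin indeterminates one at a time. The construction behind the Jaffard--Ohm theorem assigns to a polynomial the infimum of the values of its terms. Here this infimum need not exist. We replace it, for each irreducible polynomial, by an upper bound of $L(f)$ built from branches that have not been used before.

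\begin{lemma}\label{lem:extend}
Let $G_0$ be an $o$-ideal of a semirigid Riesz group $G$, let $\gamma\in G_0$ and let $w:K^\times\to G$ be a semivaluation with values in $G_0$. Let $\kappa\geq|K|$ be an infinite cardinal. For each fork $H\subseteq G_0$, let $\mathcal{B}_H$ be a set of $\kappa$ branches at $H$, all disjoint from $G_0$. Then there are a set $U$ of rigid elements and forks $H(u)\subseteq G_0$, for $u\in U$, with the following properties.
\begin{enumerate}
\item Each $u\in U$ lies in a branch belonging to $\mathcal{B}_{H(u)}$, and $\gen u\cap G_0=H(u)$.
\item $\gen u\cap\gen{u'}\subseteq G_0$ for all distinct $u,u'\in U$.
\item $w$ extends to a semivaluation $w':K(X)^\times\to G$ with $w'(X)=\gamma$ and with values in $G_0+\sum_{u\in U}\gen u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $X$ the weight $\gamma$. For each monic irreducible $p\in K[X]$, Proposition~\ref{prop:normal} yields $c_p\in G_0$ and a finite set $\mathcal{H}_p$ of forks contained in $G_0$ such that
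\[
L(p)=c_p+\dn\sum_{H\in\mathcal{H}_p}H.
\]
We take $c_X=\gamma$ and $\mathcal{H}_X=\emptyset$. There are at most $\kappa$ polynomials $p$. Hence, for $H\in\mathcal{H}_p$ we can choose an element $u_{p,H}$ of a branch in $\mathcal{B}_H$, in such a way that different $p$ use different branches at $H$. Let $U$ be the set of all these elements and set $H(u_{p,H})=H$.

(1) Let $u=u_{p,H}$. Clearly, $H\subseteq\gen u\cap G_0$. A positive element of $(\gen u\cap G_0)\setminus H$ would lie in the branch of $u$, which is disjoint from $G_0$. Hence, equality holds. In particular, distinct pairs $(p,H)$ give distinct elements of $U$.

(2) Suppose that $C=\gen u\cap\gen{u'}$ is not contained in $G_0$. Since $C$ is comparable with $H(u)$ and with $H(u')$, it properly contains both. By (1), $H(u)=C\cap G_0=H(u')$. Thus, $u$ and $u'$ lie in the same branch at this fork, and so $u=u'$.

(3) Extend $w$ to a homomorphism $w':K(X)^\times\to G$ by setting
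\[
w'(p)=c_p+\sum_{H\in\mathcal{H}_p}u_{p,H}.
\]
For a nonzero $f\in K[X]$, let $U_f$ be the set of all $u_{p,H}$ such that $p$ divides $f$. By Lemma~\ref{lem:gauss}, there are $c_f\in G_0$ and positive integers $m_u$ such that
\[
w'(f)=c_f+\sum_{u\in U_f}m_uu\quad\text{and}\quad L(f)=c_f+\dn\sum_{u\in U_f}H(u).
\]
We need two facts.
\begin{enumerate}
\item[(i)] $w'(f)$ is an upper bound of $L(f)$.
\item[(ii)] If $\delta\in G_0$ and $\delta\leq w'(f)$, then $\delta\in L(f)$.
\end{enumerate}
Fact (i) holds because $u>H(u)$. For (ii), choose $\delta_0\in G_0$ below $\delta$ and $c_f$. By the decomposition property, $\delta-\delta_0=x_0+\sum_u x_u$, where $x_0\in[0,c_f-\delta_0]$ and $x_u\in[0,m_uu]$. Each $x_u$ lies in $[0,\delta-\delta_0]\subseteq G_0$, and hence in $H(u)$ by (1). Therefore, $\delta\leq c_f+\sum_u x_u\in L(f)$.

Since $w'(-1)=w(-1)=0$, it remains to show that $\delta\leq w'(f)$ and $\delta\leq w'(g)$ imply $\delta\leq w'(f+g)$ whenever $f$, $g$ and $f+g$ are nonzero elements of $K(X)$. Multiplying $f$ and $g$ by a common factor and translating $\delta$, we may assume that $f$ and $g$ are coprime polynomials. Then $U_f\cap U_g=\emptyset$.

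Choose $\delta_0\in G_0$ below $c_f$ and $c_g$. By (R1), we may enlarge $\delta$ so that $\delta\geq\delta_0$. Now $\delta-\delta_0$ is nonnegative and lies below both
\[
(c_f-\delta_0)+\sum_{u\in U_f}m_uu\quad\text{and}\quad(c_g-\delta_0)+\sum_{u'\in U_g}m_{u'}u'.
\]
By (R2), it is a sum of elements each of which lies in $G_0$ or in some $\gen u\cap\gen{u'}$ with $u\neq u'$. Hence, $\delta\in G_0$ by (2). By (ii) and Lemma~\ref{lem:gauss}, $\delta\in L(f)\cap L(g)\subseteq L(f+g)$. Finally, $\delta\leq w'(f+g)$ by (i).
\end{proof}

\begin{theorem}\label{thm:real}
Let $k$ be a field, let $\kappa=\max\{|k|,\aleph_0\}$ and let $G$ be a directed group with $|G|\leq\kappa$. The following conditions are equivalent.
\begin{enumerate}
\item $G$ is order isomorphic to $G(D)$ for some VFD $D$ containing $k$.
\item $G$ is a semirigid Riesz group and each fork of $G$ has exactly $\kappa$ branches.
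\end{enumerate}
When they hold, $D$ can be chosen with $|D|\leq\kappa$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) Use Theorem~\ref{thm:char} and Proposition~\ref{prop:many}, noting that $k$ embeds in $D/N_H$ and that there are at most $|G|$ branches.

(2) $\Rightarrow$ (1) If $G=0$, take $D=k$. Otherwise, list the rigid elements of $G$ as $(\gamma_\alpha)_{\alpha<\kappa}$, allowing repetitions. For each fork $H$, partition the set of branches at $H$ into sets $\mathcal{B}(H,\alpha)$, $\alpha<\kappa$, each of cardinality $\kappa$.

Set $K_\alpha=k(X_\beta\mid\beta<\alpha)$. By recursion, we construct compatible semivaluations $w_\alpha:K_\alpha^\times\to G$ and sets $U_\alpha$ of rigid elements such that $w_\alpha$ has values in the $o$-ideal
\[
G_\alpha=\sum_{\beta\leq\alpha}\gen{\gamma_\beta}+\sum_{\beta<\alpha}\sum_{u\in U_\beta}\gen u.
\]
Start with $w_0=0$ and take unions at limit ordinals. Given $w_\alpha$, we obtain $U_\alpha$ and $w_{\alpha+1}$ by applying Lemma~\ref{lem:extend} to $G_\alpha$ and $\gamma_\alpha$, where $\mathcal{B}_H$ consists of the members of $\mathcal{B}(H,\alpha)$ that are disjoint from $G_\alpha$. To justify this step, we must show that for each fork $H\subseteq G_\alpha$, fewer than $\kappa$ members of $\mathcal{B}(H,\alpha)$ meet $G_\alpha$.

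By Lemma~\ref{lem:stem}(3), a branch that meets a sum of stems $\gen e$, with each $e$ rigid, contains one of the elements $e$. Fewer than $\kappa$ branches at $H$ contain some $\gamma_\beta$ with $\beta\leq\alpha$. Let $B\in\mathcal{B}(H,\alpha)$ be any other branch that meets $G_\alpha$. Then $B$ contains some $u\in U_\beta$ with $\beta<\alpha$. Choose $\beta$ minimal, so that $B\cap G_\beta=\emptyset$.

The groups $H$ and $H(u)$ are comparable, since both lie in $\gen u$. If $H\subsetneq H(u)$, then the positive elements of $H(u)\setminus H$ lie in $B\cap G_\beta$, which is impossible. If $H=H(u)$, then $B\in\mathcal{B}(H,\beta)$, which is also impossible. Hence,
\[
H(u)\subsetneq H\subseteq\gen u.\tag{$*$}
\]
At most one element of $\bigcup_{\beta<\alpha}U_\beta$ satisfies $(*)$. Indeed, let $u\in U_\beta$ and $u'\in U_{\beta'}$ be two such elements, with $\beta'\leq\beta$. Then $\gen u\cap\gen{u'}\subseteq G_\beta$, by the definition of $G_\beta$ if $\beta'<\beta$ and by Lemma~\ref{lem:extend}(2) if $\beta'=\beta$. This gives $H\subseteq\gen u\cap G_\beta=H(u)$, contrary to $(*)$. So there is at most one such branch $B$, and the recursion can proceed.

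The union $w$ of the $w_\alpha$ is a semivaluation of $K=k(X_\alpha\mid\alpha<\kappa)$ with $w(X_\alpha)=\gamma_\alpha$. It is onto, because the rigid elements generate $G$. Thus, $D=\{x\in K^\times\mid w(x)\geq0\}\cup\{0\}$ is a domain with $k\subseteq D$, $|D|\leq\kappa$ and $G(D)\cong G$. It is a VFD by Theorem~\ref{thm:char}.
\end{proof}

\begin{corollary}\label{cor:countable}
A countable directed group is the group of divisibility of a VFD if and only if it is a semirigid Riesz group in which every fork has infinitely many branches.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:char} and Proposition~\ref{prop:many}. For sufficiency, take $k=\Q$ in Theorem~\ref{thm:real}.
\end{proof}

Given a forest $\Theta$ and an infinite cardinal $\kappa$, let $\Lambda(\Theta,\kappa)$ be the forest $\Theta\sqcup(\Theta\times\kappa)$ in which each $(\theta,\alpha)$ is maximal and lies strictly above exactly the elements of $\dn\theta$.

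\begin{corollary}\label{cor:posets}
A poset $\Theta$ is anti-isomorphic to $\mathcal{N}(D)$ for some VFD $D$ if and only if $\Theta$ is a forest in which any two elements with a common lower bound have an infimum.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ideals}, we may work with the poset of forks.

$(\Rightarrow)$ The forks contained in a given fork form a chain. Let $H$ and $H'$ be incomparable forks with $H\cap H'\neq0$. A positive element of $H\setminus H'$ and a positive element of $H'\setminus H$ lie in different branches at $H\cap H'$. Hence, $H\cap H'$ is a fork.

$(\Leftarrow)$ Let $\kappa\geq|\Theta|$ be infinite and let $\Lambda=\Lambda(\Theta,\kappa)$. For incomparable $\lambda,\mu\in\Lambda$, the set $\dn\lambda\cap\dn\mu$ is empty or equals $\dn\theta$ for some $\theta\in\Theta$. By Example~\ref{ex:lex}, the forks of $G_\Lambda$ are exactly the groups $\gen{e_\theta}$ with $\theta\in\Theta$. The elements $e_{(\theta,\alpha)}$ lie in distinct branches at $\gen{e_\theta}$, and $|G_\Lambda|\leq\kappa$. Now apply Theorem~\ref{thm:real} with a field of cardinality $\kappa$.
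\end{proof}

\section{VFDs which are not GCD-domains}

By Theorem~\ref{thm:char}, Zafrullah's semirigid Schreier domain $\Z_{(p)}+(Y,Z)\Q[\![Y,Z]\!]$ is a VFD. Since it is not a GCD-domain, \cite[Question 4.13]{cr20} has a negative answer. We record a countable version of this ring for later use.

\begin{example}\label{ex:one}
{\em Let $M$ be the maximal ideal of $A=\Q[Y,Z]_{(Y,Z)}$, let $p$ be a prime number and let $E=\Z_{(p)}+M$. Then $E$ is a VFD but not a GCD-domain, and every polynomial ring over $E$ is a VFD.}
\end{example}

\begin{proof}
Let $(q_i)_{i\in\mathbb{N}}$ represent the prime elements of the UFD $A$. The units of $E$ are the elements of $A$ whose residue is a unit of $\Z_{(p)}$. Hence, each nonzero element of $\Q(Y,Z)$ is uniquely of the form $\varepsilon p^m\prod_i q_i^{n_i}$ with $\varepsilon\in E^\times$. It lies in $E$ exactly when all $n_i\geq0$ and either some $n_i>0$ or $m\geq0$. Thus, $G(E)\cong G_{\Lambda(\Theta,\aleph_0)}$, where $\Theta$ is a single point. This is a semirigid Riesz group with exactly one fork. Now use Theorems~\ref{thm:char}, \ref{thm:ideals} and~\ref{thm:poly}.
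\end{proof}

Two incomparable forks give a negative answer to \cite[Question 3.8]{cr20}.

\begin{theorem}\label{thm:counter}
For every field $k$, there is a VFD $D$ containing $k$ such that $t$-$\dim(D)=3$ and $D[X]$ is not a VFD. No VFD of smaller $t$-dimension has a polynomial ring that fails to be a VFD.
\end{theorem}

\begin{proof}
A VFD of $t$-dimension at most two is a GCD-domain \cite[Proposition 4.12(3)]{cr20}. It has no fork, so the last assertion follows from Theorem~\ref{thm:poly}.

Let $\Theta$ consist of two incomparable points, let $\kappa=\max\{|k|,\aleph_0\}$ and let $\Lambda=\Lambda(\Theta,\kappa)$. As in the proof of Corollary~\ref{cor:posets}, there is a VFD $D\supseteq k$ with $G(D)=G_\Lambda$, and $\mathcal{N}(D)$ consists of two incomparable ideals. By Theorem~\ref{thm:poly}, $D[X]$ is not a VFD. In particular, $t$-$\dim(D)\geq3$.

Choose $x_\lambda\in D$ with $w(x_\lambda)=e_\lambda$. Every rigid element of $D$ generates an ideal with the same radical as some $x_\lambda D$. Hence, a nonzero prime $t$-ideal $P$ is determined by the nonempty set $\Lambda_P=\{\lambda\mid x_\lambda\in P\}$. If $\lambda$ and $\mu$ lie over different points of $\Theta$, then $(x_\lambda,x_\mu)_v=D$. Thus, $\Lambda_P\subseteq\{\theta\}\cup(\{\theta\}\times\kappa)$ for one $\theta\in\Theta$.

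If $\theta\in\Lambda_P$, then equality holds, because $x_\theta$ divides each $x_{(\theta,\alpha)}$. If $\Lambda_P$ contains two points of $\{\theta\}\times\kappa$, then $P$ contains $N_{\gen{e_\theta}}$, and so $\Lambda_P\supseteq\{\theta\}\times\kappa$. Therefore, $\Lambda_P$ is a single point $(\theta,\alpha)$, the set $\{\theta\}\times\kappa$, or the set $\{\theta\}\cup(\{\theta\}\times\kappa)$. It follows that $t$-$\dim(D)\leq3$.
\end{proof}

One might hope that Corollary~\ref{cor:countable} holds in all cardinalities if each fork $H$ is required to have at least $|H|$ branches, as Proposition~\ref{prop:many} demands. This is false. For a cardinal $\nu$, let $\Gamma_\nu=G(E)\oplus\Z^{(\nu)}$ with the componentwise order, where $E$ is as in Example~\ref{ex:one}. This is the group $G_\Lambda$ for the forest obtained by adding $\nu$ isolated points to the forest of $G(E)$. Hence, it is a semirigid Riesz group with a single fork $H\cong\Z$, and there are $\aleph_0$ branches at $H$.

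\begin{proposition}\label{prop:continuum}
$\Gamma_\nu$ is a group of divisibility if and only if $\nu\leq2^{\aleph_0}$. In particular, $\Gamma_{\aleph_2}$ is the group of divisibility of a VFD if and only if the continuum hypothesis fails.
\end{proposition}

\begin{proof}
$(\Rightarrow)$ Let $G(D)\cong\Gamma_\nu$. Then $D$ is a VFD. Set $R=D_{N_H}$. The residue field of $R$ is countable by Proposition~\ref{prop:many}. The elements of $D$ corresponding to the isolated points are units of $R$, so $G(R)$ is countable as well.

Suppose that $|R|>2^{\aleph_0}$, and color each two-element subset $\{x,y\}$ of $R$ by the ideal $(x-y)R$. The Erd\H{o}s--Rado theorem \cite{er56} says that every coloring of the pairs from a set of cardinality greater than $2^{\aleph_0}$ with countably many colors has an uncountable homogeneous set. Thus, there are an uncountable $C\subseteq R$ and a nonzero $d\in R$ with $(x-y)R=dR$ for all distinct $x,y\in C$. For a fixed $y\in C$, the elements $(x-y)/d$ with $x\in C$ have pairwise distinct residues, a contradiction. Hence, $\nu\leq|K|=|R|\leq2^{\aleph_0}$.

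$(\Leftarrow)$ By Corollary~\ref{cor:countable}, we may assume that $\nu$ is uncountable. Let $K=\Q(Y,Z)$ and let $w:K^\times\to G(E)$ be the canonical map. We first extend $w$ to a large field without enlarging its group, by a variant of the method of pseudo-convergent sequences \cite{k42}.

List the nonzero elements of $E[T_1,T_2,\dots]$ as $f_1,f_2,\dots$, and let $m_i$ be the largest index of an indeterminate occurring in $f_i$ (zero for a constant). We choose nonzero elements $\pi_n\in E$ and elements $s_\sigma\in E$, indexed by finite binary strings $\sigma$. Start with $\pi_0=1$ and $s_\emptyset=0$, and require the following for $n\geq1$.
\begin{enumerate}
\item[(a)] If $\sigma$ has length $n$ and $\sigma'$ is its initial part of length $n-1$, then $s_\sigma-s_{\sigma'}\in\pi_{n-1}E$.
\item[(b)] $f_i(s_{\sigma_1},\dots,s_{\sigma_{m_i}})\neq0$ for all $i\leq n$ and all distinct strings $\sigma_1,\dots,\sigma_{m_i}$ of length $n$.
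\item[(c)] $\pi_n$ is divisible by $\pi_{n-1}$ and by $p$ times each of the elements in (b).
\end{enumerate}
Conditions (a) and (b) can be met simultaneously, because a nonzero polynomial does not vanish identically on a product of infinite sets. We then choose $\pi_n$ to satisfy (c).

Let $I$ be a set of $\nu$ infinite binary sequences, let $K'=K(T_\eta\mid\eta\in I)$ and write $\eta|n$ for the initial part of $\eta$ of length $n$. For a nonzero polynomial $\varphi\in E[T_\eta\mid\eta\in I]$, let $\varphi_n$ be its value at $T_\eta=s_{\eta|n}$. For all large $n$, (b) gives $\varphi_n\neq0$. Then (a) and (c) give $\varphi_{n'}/\varphi_n\in1+pE\subseteq E^\times$ for all $n'\geq n$. Consequently, for every $\varphi\in K'^\times$, the element $\varphi_n$ is defined and nonzero for large $n$, and $w(\varphi_n)$ is eventually equal to a constant $w'(\varphi)$. Evaluation respects sums and products for large $n$, so $w':K'^\times\to G(E)$ is a semivaluation extending $w$.

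The UFD $K[T_\eta\mid\eta\in I]$ has exactly $\nu$ nonassociated prime elements. Let ${\rm div}:K'^\times\to\Z^{(\nu)}$ be its divisor map. Then $(w',{\rm div}):K'^\times\to\Gamma_\nu$ is a semivaluation. It is onto, because ${\rm div}$ is onto and $K^\times$ maps onto $G(E)\oplus0$.

The last assertion now follows from Theorem~\ref{thm:char}.
\end{proof}

Thus, from cardinality $\aleph_2$ on, a classification must involve cardinal arithmetic. In cardinality $\aleph_1$, Theorem~\ref{thm:real} covers the groups in which all forks have $\aleph_1$ branches, but it leaves the general case open.

\begin{question}
{\em Which semirigid Riesz groups of cardinality $\aleph_1$ are groups of divisibility?}
\end{question}

\begin{thebibliography}{99}

\bibitem{cr20} G. W. Chang and A. Reinhart, {\em Unique factorization property of non-unique factorization domains II}, J. Pure Appl. Algebra 224 (2020), 106430; arXiv:2005.10633.

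\bibitem{cr24} G. W. Chang and A. Reinhart, {\em Valuation ideal factorization domains}, arXiv:2410.16471.

\bibitem{c68} P. M. Cohn, {\em Bezout rings and their subrings}, Proc. Cambridge Philos. Soc. 64 (1968), 251--264.

\bibitem{er56} P. Erd\H{o}s and R. Rado, {\em A partition calculus in set theory}, Bull. Amer. Math. Soc. 62 (1956), 427--489.

\bibitem{g72} R. Gilmer, {\em Multiplicative Ideal Theory}, Marcel Dekker, New York, 1972.

\bibitem{g86} K. R. Goodearl, {\em Partially Ordered Abelian Groups with Interpolation}, Math. Surveys Monogr. 20, Amer. Math. Soc., Providence, 1986.

\bibitem{ko98} B. G. Kang and D. Y. Oh, {\em Lifting up an infinite chain of prime ideals to a valuation ring}, Proc. Amer. Math. Soc. 126 (1998), 645--646.

\bibitem{k42} I. Kaplansky, {\em Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

\bibitem{m73} J. Martinez, {\em Some pathology involving pseudo $l$-groups as groups of divisibility}, Proc. Amer. Math. Soc. 40 (1973), 333--340.

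\bibitem{o69} J. Ohm, {\em Semi-valuations and groups of divisibility}, Canad. J. Math. 21 (1969), 576--591.

\bibitem{z22} M. Zafrullah, {\em Semirigid GCD domains II}, J. Algebra Appl. 21 (2022), 2250161; arXiv:2012.10339.

\end{thebibliography}

\end{document}
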